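\documentclass[a4paper]{article}

\usepackage[a4paper,width=150mm,top=25mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\title{On sup-norm bounds for Jacobi forms of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\SP}[2]{\left\langle #1,#2\right\rangle}

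\begin{document}

\maketitle

\begin{abstract}
We study the sup-norm of $L^2$-normalized Jacobi cusp forms of fixed weight and large index $m$. For Hecke eigenforms of arbitrary index we improve the known bound $m^{1+\epsilon}$ to $m^{5/8+\epsilon}$. On compact sets we improve the local bound $m^{1/2}$ to $m^{4/9+\epsilon}$. For newforms of prime index we determine the sup-norm up to an error $O(m^{13/27+\epsilon})$. The main term is $m^{1/2}$ times an explicit expression in twisted central $L$-values.
\end{abstract}

\tableofcontents

\section{Introduction}

The sup-norm problem asks how large an $L^2$-normalized automorphic form can be. Since the work of Iwaniec and Sarnak \cite{IS95} it has been studied on many reductive groups. Here we treat the Jacobi group, which is not reductive, and the parameter that grows is the index $m$. Thus we consider sections of high powers of the theta bundle on the universal elliptic curve.

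Aryasomayajula, Kramer and von Pippich \cite{AKP24} give the bound $O_\epsilon(k^{3/4}m^{1+\epsilon})$ for all Jacobi cusp forms of weight $k$ and index $m$; see \cite{AKP26} for higher degree. Anamby and Das \cite{AD22} estimate the Bergman kernel and formulate conjectures on its size and on the size of individual forms. They also use Waldspurger's formula to bound the contribution of the newforms of prime index from below. For index one, a non-trivial bound in the level aspect is proved in \cite{AD26}. In the index aspect, to our knowledge, no power saving for an individual eigenform was known, either globally or on compact sets. We obtain both, and for prime index we identify the sup-norm itself.

There are two different regimes. Close to the cusp a single Fourier term survives, and its size is governed by a central $L$-value. In the bulk we amplify. The usual plan, which is to show that few Hecke translates of a point return close to it, fails here. Indeed, the Hecke operator of order $\ell$ has eigenvalues of size $\ell^{3/2}$, whereas about $\ell^2$ of its branches return to a point of the zero section. Something similar happens near every torsion point of small order. We show that at most one torsion point is responsible for an excess of returns. Its stabilizer is a copy of $SL_2$, and we obtain cancellation among these returns from the spectral theory of that group.

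\subsection{Set-up and notation}

Let $\HH=\Hp\times\C$, with coordinates $\tau=u+iv$, $z=x+iy$ and measure $d\mu=v^{-3}\,du\,dv\,dx\,dy$. We fix an integer $k\geq2$. Implied constants may depend on $k$ and $\epsilon$, and $m$ is taken large in terms of these. Put $e(t)=e^{2\pi it}$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\R)$ and a row vector $X=(X_1,X_2)\in\R^2$ define
\begin{align*}
(F|g)(\tau,z)&=(c\tau+d)^{-k}e\Big(\frac{-mcz^2}{c\tau+d}\Big)F\Big(g\tau,\frac{z}{c\tau+d}\Big),\\
(F|X)(\tau,z)&=e\big(m(X_1^2\tau+2X_1z+X_1X_2)\big)F(\tau,z+X_1\tau+X_2).
\end{align*}
Let $\Gamma=SL_2(\Z)$ and $\Gamma^J=\Gamma\ltimes\Z^2$. The invariant absolute value of $F$ is
\[
[F](\tau,z)=v^{k/2}e^{-2\pi my^2/v}\abs{F(\tau,z)}.
\]
For $\Gamma^J$-invariant $\phi$ we set $\Vert\phi\Vert_\infty=\sup\,[\phi]$ and $\Vert\phi\Vert_2^2=\int_{\Gamma^J\backslash\HH}[\phi]^2d\mu$. The associated inner product is $\SP{\cdot}{\cdot}$. We write $\SP{\cdot}{\cdot}_{\HH}$ when the integral is taken over all of $\HH$.

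A Jacobi cusp form is a holomorphic $\Gamma^J$-invariant function of the shape
\[
\phi(\tau,z)=\sum_{\substack{n,r\in\Z\\ D=4mn-r^2>0}}c(D,r)\,e(n\tau+rz).
\]
The coefficient $c(D,r)$ depends only on $D$ and $r\bmod 2m$. These forms make up the space $J_{k,m}^{\mathrm{cusp}}$ of \cite{EZ85}. By a \emph{Hecke eigenform} we mean an eigenform of the operators $T_\ell$ of \cite[\S4]{EZ85} for all $(\ell,m)=1$. Oldforms are allowed.

By Skoruppa and Zagier \cite{SZ88}, a Hecke eigenform has the same eigenvalues $\lambda(\ell)\ell^{k-3/2}$ as an elliptic newform $f$ of weight $2k-2$ and level dividing $m$. We call $f$ the \emph{lift} of $\phi$. The Jacobi newforms correspond bijectively, up to scalars, to those $f$ which have level $m$ and root number $-1$. We write $\chi_{\delta}$ for the primitive character of $\Q(\sqrt{\delta})$. All $L$-functions are taken without gamma factors and have centre $1/2$. Finally, $\mathcal F$ is the standard fundamental domain for $\Gamma$ in $\Hp$.

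\subsection{Statement of results}

Our first two theorems hold for every index.

\begin{theorem}\label{th:global}
Let $\phi\in J_{k,m}^{\mathrm{cusp}}$ be a Hecke eigenform. Then
\[
\Vert\phi\Vert_\infty\ll m^{\frac58+\epsilon}\Vert\phi\Vert_2.
\]
Under the Lindel\"of hypothesis for the quadratic twists of the lift of $\phi$, the exponent $5/8$ can be replaced by $1/2$.
\end{theorem}

On compact sets the local bound, which uses only holomorphy, is $m^{1/2}$. For eigenforms we save a power.

\begin{theorem}\label{th:bulk}
Let $\phi\in J_{k,m}^{\mathrm{cusp}}$ be a Hecke eigenform. For $\tau\in\mathcal F$ with $v\leq m^{1/9}$ and all $z\in\C$ we have
\[
[\phi](\tau,z)\ll m^{\frac49+\epsilon}v^{\frac12}\Vert\phi\Vert_2.
\]
\end{theorem}

For a prime $m$, let $\mathcal D_m$ be the set of $D>0$ such that $-D$ is a fundamental discriminant and $\chi_{-D}(m)=1$.

\begin{theorem}\label{th:asymp}
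Let $m$ be prime and let $\phi\in J_{k,m}^{\mathrm{cusp}}$ be a newform with lift $f$. Then
\[
\frac{\Vert\phi\Vert_\infty}{\Vert\phi\Vert_2}
=\left(\frac{C_k\,m}{L(1,\sym^2f)}\,\max_{D\in\mathcal D_m}\frac{L(\frac12,f\otimes\chi_{-D})}{D^{3/2}}\right)^{\frac12}
+O\big(m^{\frac12-\frac1{54}+\epsilon}\big),
\]
where $C_k=2\sqrt\pi\,(k/e)^k/\Gamma(k-\frac12)$.
\end{theorem}

So for these forms the sup-norm problem is equivalent to a problem about $L$-functions.

\begin{cor}\label{cor:main}
Consider $L^2$-normalized newforms $\phi$ of prime index $m$.
\begin{enumerate}[(i)]
\item Let $\alpha\geq0$. The bound $\Vert\phi\Vert_\infty\ll m^{1/2+\alpha+\epsilon}$ holds for all $\epsilon>0$ if and only if $L(\frac12,f\otimes\chi_{-D})\ll m^{2\alpha+\epsilon}D^{3/2}$ holds for all $\epsilon>0$, uniformly in $D\in\mathcal D_m$.
\item There is $\delta>0$ such that $\Vert\phi\Vert_\infty\ll m^{5/8-\delta}$.
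\item For every large prime $m\equiv1\pmod4$ some $\phi$ satisfies $\Vert\phi\Vert_\infty\gg m^{1/2}$.
\end{enumerate}
\end{cor}

\begin{rem}
By (iii), the conditional exponent in Theorem~\ref{th:global} is optimal. By (i), proving it unconditionally would give the Lindel\"of bound in the level aspect for fixed twists. The main term in Theorem~\ref{th:asymp} dominates whenever the maximum exceeds $m^{-1/27+\epsilon}$. We do not prove that this happens for every $f$. We also do not claim that the exponent $4/9$ is best possible.
\end{rem}

\subsection{Plan of the paper}

Section~\ref{sec:red} introduces real coordinates and computes the kernels of the Hecke operators. Section~\ref{sec:fourier} treats the region near the cusp. Section~\ref{sec:bulk} contains the amplification argument, and the pieces are combined in Section~\ref{sec:end}. The appendix derives a bound for Fourier coefficients in arbitrary index from the formula of Baruch and Mao.

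Splitting the problem into a Fourier bound and an amplified bound goes back to \cite{IS95}. H\"older's inequality and a fourth moment are applied to Fourier expansions on $GL_2$ in \cite{Te15,BHMM20,As17}. The role of individual Fourier terms has a precedent in the weight aspect, in work of Xia \cite{Xi07} and, for half-integral weight and twisted central values, of Steiner \cite{St17}.

\section{Preliminary reductions}\label{sec:red}

From now on $\Vert\phi\Vert_2=1$.

\subsection{Real coordinates}

Write $z=\xi_1\tau+\xi_2$ with a row vector $\xi\in\R^2$. Then $d\mu=v^{-2}\,du\,dv\,d\xi$ and
\begin{equation}\label{eq:action}
[F|g|X](\tau,\xi)=[F]\big(g\tau,(\xi+X)g^{-1}\big).
\end{equation}
In particular the slash operators are unitary for $\SP{\cdot}{\cdot}_{\HH}$, and it suffices to bound $[\phi]$ for $\tau\in\mathcal F$. With $X\wedge Y=X_1Y_2-X_2Y_1$ we have, by \cite[Theorem~1.4]{EZ85},
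\begin{equation}\label{eq:comm}
F|X|g=F|g|(Xg),\qquad F|X|Y=e(m\,X\wedge Y)\,F|(X+Y).
\end{equation}

\subsection{The Hecke kernels}

Let $S_\ell$ be the set of matrices in $SL_2(\Q)$ whose entries have least common denominator $\ell$. For $(\ell,m)=1$ and a $\Gamma^J$-invariant function $P$, put
\[
t_\ell P=\ell^{-5/2}\sum_{g\in\Gamma\backslash S_\ell}\ \sum_{X\in\Z^2/\ell\Z^2}P|g|X.
\]
The definition of $T_\ell$ gives $p^{-j(k-3/2)}T_{p^j}=\sum_{0\leq i\leq j/2}p^{-i}t_{p^{j-2i}}$. The $t_\ell$ are self-adjoint. For odd $\ell,\ell',p$ prime to $m$, the multiplication rule for the $T_\ell$ in \cite[\S4]{EZ85} gives $t_\ell t_{\ell'}=t_{\ell\ell'}$ if $(\ell,\ell')=1$, and
\begin{equation}\label{eq:hecke}
t_p^2=t_{p^2}+1+p^{-1},\qquad t_{p^2}^2=t_{p^4}+(1-p^{-1})t_{p^2}+1+p^{-1}.
\end{equation}
These are identities in the local Hecke algebras of the Jacobi group \cite[Chapter~6]{BS98}. They therefore hold on non-holomorphic functions too.

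For $g\in S_\ell$ let $\Lambda_g=\Z^2g+\Z^2\subset\ell^{-1}\Z^2$. If $W=Yg+X$ with $X,Y\in\Z^2$, set
\[
\vartheta(g,W)=e(m\,Yg\wedge X).
\]
Another representation of $W$ changes $Yg$ and $X$ by a vector of $\Z^2\cap\Z^2g$, and so changes $Yg\wedge X$ by an integer. Hence $\vartheta$ is well defined.

\begin{lemma}\label{lm:kernel}
Suppose that $[F]$ is compactly supported in $\tau$ and bounded by a Gaussian in $\xi$. Let $P=\sum_{Y\in\Z^2}\sum_{\gamma\in\Gamma}F|Y|\gamma$. Then
\[
\SP{t_\ell P}{P}=\ell^{-3/2}\sum_{g\in S_\ell}\sum_{W\in\Lambda_g}\vartheta(g,W)\SP{F|g|W}{F}_{\HH}.
\]
\end{lemma}
\begin{proof}
The function $\ell^{5/2}t_\ell P$ is the sum of $F|Y|g|X$ over $g\in S_\ell$, $Y\in\Z^2$ and $X\bmod\ell$. By \eqref{eq:comm} this term equals $\vartheta(g,W)F|g|W$ with $W=Yg+X$. Each $W\in\Lambda_g$ occurs $[\Z^2\cap\Z^2g:\ell\Z^2]=\ell$ times. Now unfold the second copy of $P$.
\end{proof}

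\section{Bounds via Fourier expansions}\label{sec:fourier}

The main result of this section is Proposition~\ref{pr:fourier}.

\subsection{The Fourier expansion}

We normalize the coefficients by $\rho(D,r)=m^{(k-1)/2}D^{(3-2k)/4}c(D,r)$. Put $r_0=-2m\xi_1$. The invariant absolute value of the term $c(D,r)e(n\tau+rz)$ is
\begin{equation}\label{eq:term}
m^{\frac12}\frac{\abs{\rho(D,r)}}{D^{3/4}}\Big(\frac{Dv}{m}\Big)^{\frac k2}\exp\Big(-\frac{\pi v}{2m}\big(D+(r-r_0)^2\big)\Big).
\end{equation}
It is maximal for $r_0=r$ and $v=km/(\pi D)$. The largest value taken by any single term is therefore
\begin{equation}\label{eq:M}
\M(\phi)=\Big(\frac{k}{\pi e}\Big)^{\frac k2}m^{\frac12}\sup_{D,r}\frac{\abs{\rho(D,r)}}{D^{3/4}}.
\end{equation}
Extracting a coefficient by integration over $u$ and $x$ shows that
\begin{equation}\label{eq:lower}
\M(\phi)\leq\Vert\phi\Vert_\infty.
\end{equation}

\begin{lemma}\label{lm:mean}
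For $Z>0$ we have $\sum_{D\leq Z}\sum_{r\bmod2m}\abs{\rho(D,r)}^2\ll m+Z$.
\end{lemma}
\begin{proof}
Parseval's identity in $\xi_2$ and $u$, followed by a Gaussian integral in $\xi_1$, gives
\[
\int_0^1\int_{[0,1]^2}[\phi]^2\,d\xi\,du=\frac{v}{2m}\sum_{D}\sum_{r\bmod 2m}\abs{\rho(D,r)}^2\Big(\frac{Dv}{m}\Big)^{k-\frac32}e^{-\pi Dv/m}.
\]
Integrate over $v\geq m/Z$ against $v^{-2}dv$. The region covers $\Gamma^J\backslash\HH$ at most $O(1+Z/m)$ times by \cite[Lemma~2.10]{Iw02}. On the right, each $D\leq Z$ receives weight $\gg1/m$.
\end{proof}

In particular $\rho(D,r)\ll(m+D)^{1/2}$, and the values $D\geq m$ contribute $O(m^{1/4})$ to \eqref{eq:M}.

\subsection{Counting frequencies}

For $Z>0$ define
\[
\B(Z)=\{(n,r)\in\Z^2\colon D=4mn-r^2>0,\ D+(r-r_0)^2\leq Z\}.
\]
The congruence in the next proof is the one governing pairs of Heegner points in \cite{GKZ87}.

\begin{lemma}\label{lm:freq}
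We have $\sharp\B(Z)\ll1+Zm^{-1/2}+Z^{3/2}m^{-1}$. If $Z<m^{1/2}$, then $\sharp\B(Z)\leq1$.
\end{lemma}
\begin{proof}
Attach to $(n,r)\in\B(Z)$ the number $\omega=r+i\sqrt D$. Then $\abs\omega^2=4mn$, and both $\omega$ and $\overline\omega$ lie in the disc of radius $\sqrt Z$ about $r_0$. For two distinct elements,
\[
\abs{\omega-\omega'}^2\abs{\omega-\overline{\omega'}}^2=4\Big(\big(2m(n+n')-rr'\big)^2-DD'\Big)
\]
is a positive multiple of $16m$. Each factor on the left is at most $4Z$. Hence $Z\geq m^{1/2}$ and $\abs{\omega-\omega'}\geq2(m/Z)^{1/2}$. This proves the second claim.

Suppose that $\B(Z)$ lies on a line. Since $n=\abs\omega^2/4m$ and $r=\Re\omega$, the $\omega$ lie on a circle or a line. Its part inside the disc is connected and has length at most $2\pi\sqrt Z$. The spacing gives $\sharp\B(Z)\leq1+\pi Zm^{-1/2}$.

Otherwise, note that $\B(Z)$ lies in the parallelogram
\[
0\leq4mn-2rr_0+r_0^2\leq Z,\qquad\abs{r-r_0}\leq\sqrt Z,
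\]
of area $Z^{3/2}/2m$. Triangulating the convex hull gives $\sharp\B(Z)\leq2+Z^{3/2}/m$.
\end{proof}

\subsection{Coefficients and central values}

Let $\phi$ be a Hecke eigenform with lift $f$. If $\ell$ is prime to $m$ and to the conductor of the discriminant $-D$, then \cite[Theorem~4.5]{EZ85} gives
\begin{equation}\label{eq:rec}
\rho(\ell^2D,\ell r)=\rho(D,r)\sum_{d\mid\ell}\mu(d)\chi_{-D}(d)d^{-1/2}\lambda(\ell/d).
\end{equation}
By Deligne's bound the sum is $O(\ell^\epsilon)$. It is also at most $\ell^{3/2}$ in absolute value, because
\begin{equation}\label{eq:three_halves}
j+1+jp^{-1/2}\leq(2+p^{-1/2})^j\leq p^{3j/2}.
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lm:coeff}
For every $m$ and $D$,
\[
\sum_{r\bmod2m}\abs{\rho(D,r)}^2\ll(mD)^\epsilon\,\big(D,(2m)^\infty\big)\,L(\tfrac12,f\otimes\chi_{-D}).
\]
\end{lemma}

Now let $\phi$ be a newform of prime index, let $D\in\mathcal D_m$, and let $r^2\equiv-D\pmod{4m}$. By \cite[II.4, Corollary~1]{GKZ87},
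\[
\abs{c(D,r)}^2=\frac{(k-2)!\,D^{k-3/2}}{2^{2k-3}\pi^{k-1}m^{k-2}}\cdot\frac{L(\frac12,f\otimes\chi_{-D})}{(f,f)}.
\]
Here $(f,f)$ is the Petersson integral over $\Gamma_0(m)\backslash\Hp$. The Rankin--Selberg method gives $(f,f)=(2k-3)!\,2^{5-4k}\pi^{1-2k}mL(1,\sym^2f)$. Therefore
\begin{equation}\label{eq:GKZ}
\abs{\rho(D,r)}^2=\frac{2\pi^{k+1/2}}{\Gamma(k-\frac12)}\cdot\frac{L(\frac12,f\otimes\chi_{-D})}{L(1,\sym^2f)}.
\end{equation}
We recall that $m^{-\epsilon}\ll L(1,\sym^2f)\ll m^\epsilon$; see \cite{HL94}.

\begin{lemma}\label{lm:fourth}
For a newform of prime index and $1\leq Z<m$,
\[
\sum_{D\leq Z}\sum_{r\bmod2m}\abs{\rho(D,r)}^4\ll m^{\frac12+\epsilon}Z.
\]
\end{lemma}
\begin{proof}
Each $D$ that occurs has the form $\ell^2D_0$ with $D_0\in\mathcal D_m$, and belongs to at most two classes $r$. By \eqref{eq:rec} and \eqref{eq:GKZ} it suffices to show that
\[
\sum_{D\in\mathcal D_m,\ D\leq Z}L(\tfrac12,f\otimes\chi_{-D})^2\ll m^{\frac12+\epsilon}Z.
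\]
The twist has conductor $mD^2$. Apply the approximate functional equation \cite[Theorem~5.3]{IK04}, truncate at $N=m^{1/2+\epsilon}Z$, and separate $D$ from the weight function by Mellin inversion. This reduces us to sums $\sum_{n\leq N}b_n\chi_{-D}(n)$ with $b_n\ll n^{-1/2+\epsilon}$ independent of $D$. Heath-Brown's quadratic large sieve \cite[Corollary~2]{HB95} gives
\[
\sum_{D\in\mathcal D_m,\ D\leq Z}\Big\vert\sum_{n\leq N}b_n\chi_{-D}(n)\Big\vert^2\ll(NZ)^\epsilon(N+Z)\sum_{n_1n_2=\square}\abs{b_{n_1}b_{n_2}}.
\]
The last sum is $O(N^{3\epsilon})$, and the lemma follows.
\end{proof}

\subsection{The resulting bound}

\begin{prop}\label{pr:fourier}
Let $\tau\in\mathcal F$. If $v>m^{1/2+\epsilon}$, then $[\phi](\tau,z)\leq\M(\phi)+O(1)$. If $v\leq m^{1/2+\epsilon}$, then
\begin{equation}\label{eq:f_triv}
[\phi](\tau,z)\ll m^{\frac12+O(\epsilon)}v^{\frac14}.
\end{equation}
In the latter range we even have
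\begin{equation}\label{eq:f_good}
[\phi](\tau,z)\ll m^{\frac12+O(\epsilon)}v^{-\frac14}
\end{equation}
in each of the following cases:
\begin{enumerate}[(a)]
\item $\phi$ is a newform of prime index and $v>m^\epsilon$;
\item $\phi$ is a Hecke eigenform and the quadratic twists of $f$ satisfy the Lindel\"of hypothesis.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Z=m^{1+\epsilon}/v$. By \eqref{eq:term} and Lemma~\ref{lm:mean}, the terms outside $\B(Z)$ contribute $O(1)$. If $v>m^{1/2+\epsilon}$, then at most one term remains by Lemma~\ref{lm:freq}. This proves the first claim.

Now let $v\leq m^{1/2+\epsilon}$. The function $t^{k/2-3/4}e^{-\pi t/2}$ is bounded for $t>0$. So \eqref{eq:term} and Lemma~\ref{lm:freq} give
\[
[\phi](\tau,z)\ll1+m^{-\frac14}v^{\frac34}\sum_{(n,r)\in\B(Z)}\abs{\rho(D,r)},\qquad\sharp\B(Z)\ll m^{\frac12+2\epsilon}v^{-1}.
\]
Since $\sqrt Z<m$, distinct elements of $\B(Z)$ give distinct pairs $(D,r\bmod2m)$. Cauchy--Schwarz and Lemma~\ref{lm:mean} yield \eqref{eq:f_triv}.

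In case (a), H\"older's inequality and Lemma~\ref{lm:fourth} bound the sum by
\[
m^{O(\epsilon)}(m^{1/2}/v)^{3/4}(m^{3/2}/v)^{1/4}=m^{\frac34+O(\epsilon)}v^{-1},
\]
which gives \eqref{eq:f_good}. In case (b), there are $O(m^\epsilon)$ integers $s\leq Z$ dividing $(2m)^\infty$. Hence Lemma~\ref{lm:coeff} gives $\sum_{D\leq Z}\sum_r\abs{\rho(D,r)}^2\ll m^{O(\epsilon)}Z$. Cauchy--Schwarz then leads to the same bound.
\end{proof}

\section{Bounds in the bulk}\label{sec:bulk}

Fix a point $(\tau_0,\xi_0)$ with $\tau_0=u_0+iv_0\in\mathcal F$ and $v_0\leq m^{1/9}$. Put
\[
\sigma=\begin{pmatrix}v_0^{1/2}&u_0v_0^{-1/2}\\0&v_0^{-1/2}\end{pmatrix},
\]
and let $\abs\xi_0$ be the Euclidean length of $\xi\sigma$. Non-zero integer vectors have $\abs{w}_0\geq v_0^{-1/2}$. Both standard basis vectors have length $O(v_0^{1/2})$. We use the parameters
\[
\eta=m^{-\frac12+\epsilon},\qquad L=m^{\frac19-\epsilon},
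\]
and consider only $\ell\leq16L^4$ with $(\ell,2m)=1$. Note that
\begin{equation}\label{eq:param}
\eta L^{9/2}=m^{-7\epsilon/2},\qquad\eta\,\ell\,v_0^{1/2}\ll m^{-3\epsilon}.
\end{equation}

\subsection{The test function}

Let
\[
E(\tau,z)=\Big(\frac{2i}{\tau+i}\Big)^ke\Big(\frac{-mz^2}{\tau+i}\Big).
\]
Let $F_0$ equal $m^{1/2}E$ where the hyperbolic distance $d(\tau,i)$ is at most $1$, and let it vanish elsewhere. The identity
\[
\Im\frac{z^2}{\tau+i}-\frac{y^2}{v}=-\frac{y^2}{v(v+1)}-\frac{\big(\Im(z(\overline\tau-i))\big)^2}{(v+1)\abs{\tau+i}^2}
\]
shows that $[F_0]\ll m^{1/2}e^{-cm(\xi_1^2+\xi_2^2)}$ and $\SP{F_0}{F_0}_{\HH}\asymp1$. Here and below $c$ denotes a positive absolute constant when it appears in an exponent. Define
\[
F=F_0|\sigma^{-1}|(-\xi_0),\qquad P=\sum_{Y\in\Z^2}\sum_{\gamma\in\Gamma}F|Y|\gamma.
\]
We have truncated only in $\tau$. It will be essential that $F$ is still holomorphic in $z$.

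\begin{lemma}\label{lm:repr}
We have $[\phi](\tau_0,\xi_0)\asymp m^{1/2}\abs{\SP\phi P}$.
\end{lemma}
\begin{proof}
Put $\phi_1=\phi|\xi_0|\sigma$, so that $\abs{\phi_1(i,0)}=[\phi](\tau_0,\xi_0)$. Unfolding gives
\[
\SP\phi P=\SP{\phi_1}{F_0}_{\HH}=m^{-1/2}\int_{\HH}\frac{\phi_1}{E}\,[F_0]^2\,d\mu.
\]
The function $E$ is an eigenvector for the slash action of $SO(2)$, so the measure $[F_0]^2d\mu$ is $SO(2)$-invariant. In the coordinates $\big(\frac{\tau-i}{\tau+i},\frac{z}{\tau+i}\big)$ this group acts by multiplication with $(e^{2i\theta},e^{i\theta})$. The average of the holomorphic function $\phi_1/E$ over any orbit is therefore $\phi_1(i,0)$.
\end{proof}

Call $g\in S_\ell$ \emph{close} if $d(g\tau_0,\tau_0)\leq2$. Then $\sigma^{-1}g\sigma$ is bounded, and the integer matrix $\ell g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies
\begin{equation}\label{eq:entries}
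a,c,d\ll\ell,\qquad b\ll\ell v_0.
\end{equation}
By \eqref{eq:action}, the inner product $\SP{F|g|W}{F}_{\HH}$ vanishes unless $g$ is close. In that case
\begin{equation}\label{eq:gauss}
\SP{F|g|W}{F}_{\HH}\ll\exp\big(-cm\abs{W-\xi_0(g-1)}_0^2\big).
\end{equation}
A \emph{return} is a pair $(g,W)$ with $g\in S_\ell$ close, $W\in\Lambda_g$ and $\abs{W-\xi_0(g-1)}_0\leq\eta$. By \eqref{eq:param}, distinct vectors of $\Lambda_g$ are more than $2\eta$ apart. So each $g$ belongs to at most one return. By \eqref{eq:entries} and \eqref{eq:gauss}, the pairs which are not returns contribute $O(1)$ in absolute value to the double sum in Lemma~\ref{lm:kernel}. Taking $\ell=1$ gives
\begin{equation}\label{eq:Pnorm}
\SP PP\ll v_0.
\end{equation}

\subsection{The stabilizer of a torsion point}

We say that $(g,W)$ \emph{fixes} $\zeta\in\Q^2$ if $W=\zeta(g-1)$. We always write $\zeta=\mathbf a/q$ with $\mathbf a\in\Z^2$ and $q\geq1$ minimal. Let $\Sigma_\ell(\zeta)$ be the part of the double sum in Lemma~\ref{lm:kernel} coming from all pairs that fix $\zeta$, whether or not they are returns.

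\begin{prop}\label{pr:stab}
If $(\ell,q)=1$, then $\Sigma_\ell(\zeta)\ll v_0\,\ell^{1+\frac7{32}+\epsilon}$, uniformly in $\zeta$.
\end{prop}
\begin{proof}
We first identify the phases. Let $U=\{g\in SL_2(\Z/q^2\Z)\colon\mathbf ag\equiv\mathbf a\bmod q\}$. Put
\[
\psi(g)=e\big(-m\,\mathbf a\wedge\mathbf ag/q^2\big)\quad\text{for }g\in U,
\]
and put $\psi=0$ outside $U$. For $g,h\in U$ we have
\[
\mathbf a\wedge(\mathbf ag-\mathbf a)h\equiv\mathbf ah\wedge(\mathbf ag-\mathbf a)h=\mathbf a\wedge\mathbf ag\pmod{q^2}.
\]
Thus $\psi$ is a character of $U$.

Let $g\in S_\ell$ and $W=\zeta(g-1)$. We always have $qW\in\Lambda_g$. Since $(\ell,q)=1$, it follows that $W\in\Lambda_g$ if and only if $W\in\Z[1/\ell]^2$. This says that $g\bmod q^2$ lies in $U$. Assume this, and write $W=Yg+X$, so that $\zeta+X=(\zeta-Y)g$. With $G=F|\zeta$, the relations \eqref{eq:comm} give
\[
\vartheta(g,W)\SP{F|g|W}{F}_{\HH}=e\big(m\,W\wedge(\zeta+X)\big)\SP{G|g}{G}_{\HH}.
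\]
Here
\[
W\wedge(\zeta+X)=\zeta g\wedge(\zeta-Y)g-\zeta\wedge X=-\zeta\wedge(X+Y).
\]
Modulo $q$ we have $\mathbf a\wedge Y=\mathbf ag\wedge Yg\equiv\mathbf a\wedge Yg$. Hence $\mathbf a\wedge(X+Y)\equiv\mathbf a\wedge W$, and the phase equals $\psi(g)$. We have shown that
\[
\Sigma_\ell(\zeta)=\sum_{g\in S_\ell}\psi(g)\SP{G|g}{G}_{\HH}.
\]

Next we remove the variable $z$. As $G$ is holomorphic in $z$, we can write
\[
G(\tau,z)e^{\pi mz^2/v}=\sum_{j\geq0}G_j(\tau)z^j.
\]
Replacing $G$ by $G|g$ replaces $G_j$ by $G_j|_{k+j}g$, where $|_{k+j}$ is the usual action of weight $k+j$ on $\Hp$. Moreover $[G]=v^{k/2}e^{-\pi m\abs z^2/v}\big\vert\sum_jG_jz^j\big\vert$. Integrating over $z$ gives
\[
\SP{G|g}{G}_{\HH}=\sum_{j\geq0}\frac{\pi\,j!}{(2\pi m)^{j+1}}\int_{\Hp}(G_j|_{k+j}g)\,\overline{G_j}\,v^{k+j-2}\,du\,dv.
\]
Let $\Sigma_{\ell,j}$ be the contribution of the $j$th term to $\Sigma_\ell(\zeta)$. We claim that $\Sigma_{1,j}\geq0$ and that, uniformly in $j$,
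\begin{equation}\label{eq:gap}
\abs{\Sigma_{\ell,j}}\ll\ell^{1+\frac7{32}+\epsilon}\,\Sigma_{1,j}.
\end{equation}
Since $\sum_j\Sigma_{1,j}=\Sigma_1(\zeta)\ll v_0$ by \eqref{eq:entries} and \eqref{eq:gauss}, this will finish the proof.

View $\psi$ as a function on $SL_2(\A_{\mathrm{fin}})$ supported on $SL_2(\widehat\Z)$. Define
\[
\Phi(g)=(G_j|_{k+j}g_\infty)(i)\,\psi(g_{\mathrm{fin}}),\qquad Q(g)=\sum_{\gamma\in SL_2(\Q)}\Phi(\gamma g).
\]
Let $\mathsf T_\ell$ be the Hecke operator on $L^2(SL_2(\Q)\backslash SL_2(\A))$ attached to the double coset
\[
\prod_{p\mid\ell}SL_2(\Z_p)\,\mathrm{diag}(\ell,\ell^{-1})\,SL_2(\Z_p).
\]
Unfolding gives $\SP{\mathsf T_\ell Q}{Q}=C\,\Sigma_{\ell,j}$ with $C>0$ independent of $\ell$.

The function $Q$ has non-zero weight $k+j$, so it is orthogonal to the constants. The rest of the spectrum consists of unitary Eisenstein series and of constituents of restrictions of cuspidal representations of $GL_2$ \cite{LL79}. On each of these, $\mathsf T_{p^i}$ acts with eigenvalue
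\[
p^i\Big(\sum_{\abs h\leq i}\beta^h-p^{-1}\sum_{\abs h\leq i-1}\beta^h\Big),
\]
where $\beta$ is the ratio of the two Satake parameters. Kim and Sarnak \cite{KS03} proved that $\abs\beta^{\pm1}\leq p^{7/32}$. This gives \eqref{eq:gap}.
\end{proof}

\subsection{Counting the remaining returns}

Call $g$ \emph{degenerate} if its eigenvalues are rational.

\begin{lemma}\label{lm:degen}
There are $O(m^\epsilon\ell v_0)$ close degenerate matrices in $S_\ell$.
\end{lemma}
\begin{proof}
The eigenvalues of $\ell g$ are integers with product $\ell^2$, so there are $O(m^\epsilon)$ possible traces. Fix one. By \eqref{eq:entries} there are $O(\ell)$ choices for $(a,d)$, and each determines $bc=ad-\ell^2$. If this is non-zero, there are $O(m^\epsilon)$ choices for $(b,c)$. It vanishes for at most two pairs $(a,d)$, and each of these allows $O(\ell v_0)$ choices.
\end{proof}

Let $(g,W)$ be a return with $g$ non-degenerate. Then
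\[
s(g)=\ell\abs{2-\tr g}
\]
is a positive integer of size $O(\ell)$. We have $(g-1)^{-1}=(g^{-1}-1)/(2-\tr g)$, so the return fixes exactly one point. If $W=Yg+X$, this point is $\zeta=Y+(X+Y)(g-1)^{-1}$. Also $\zeta-\xi_0=(W-\xi_0(g-1))(g-1)^{-1}$. These two formulas give
\begin{equation}\label{eq:fixed}
q\mid s(g),\qquad\abs{\zeta-\xi_0}_0\ll\eta\ell/s(g).
\end{equation}

For $\zeta=\mathbf a/q$, the lattice $\Omega_\zeta=\Z\mathbf a+q\Z^2$ has covolume $q$. Let $H(\zeta)$ be the length of its shortest non-zero vector for $\abs\cdot_0$, and put
\[
\delta(\zeta)=H(\zeta)/q^2.
\]
By Minkowski's theorem,
\begin{equation}\label{eq:delta}
v_0^{-1/2}q^{-2}\leq\delta(\zeta)\ll q^{-3/2}.
\end{equation}
If $\zeta\neq\zeta'$, then $qq'(\zeta-\zeta')$ is a non-zero vector of both $\Omega_\zeta$ and $\Omega_{\zeta'}$. Therefore
\begin{equation}\label{eq:sep}
\abs{\zeta-\zeta'}_0\geq\sqrt{\delta(\zeta)\delta(\zeta')}.
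\end{equation}
The same quantity controls the number of returns with a given fixed point.

\begin{lemma}\label{lm:onepoint}
Let $R\geq1$. The number of non-degenerate returns that fix $\zeta$ and have $s(g)\leq R$ is
\[
\ll m^\epsilon v_0^{1/2}\,\ell R\,\delta(\zeta).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:fixed} we may assume $q\ll\ell$, and there are at most $2R/q$ possible traces. The matrix $N=\ell(g-1)$ is integral and $\zeta N=\ell W\in\Z^2$. Hence $\Omega_\zeta N\subset q\Z^2$.

Let $w$ be a shortest non-zero vector of $\Omega_\zeta$, and let $w'$ be a standard basis vector with $\Delta=w\wedge w'\neq0$. Then $wN\wedge w'$ is a multiple of $q$ of size $O(\ell H(\zeta)v_0^{1/2})$. Since $H(\zeta)v_0^{1/2}\geq1$ and $q\ll\ell$, it takes $O(\ell H(\zeta)v_0^{1/2}/q)$ values.

Fix this value and the trace. In the basis $w,w'$ the matrix of $\ell g$ has entries in $\Delta^{-1}\Z$, and its diagonal is now known. The determinant then prescribes the product of the two off-diagonal entries. This product is non-zero because $g$ has no rational eigenvector. All integers involved are $m^{O(1)}$, so the divisor bound leaves $O(m^\epsilon)$ possibilities.
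\end{proof}

By \eqref{eq:fixed} there is an absolute constant $C_0$ such that, for all $\ell\leq16L^4$, every non-degenerate return satisfies $s(g)\leq C_0L^4$ and $\abs{\zeta-\xi_0}_0\leq C_0\eta L^4/s(g)$. Call $\zeta\in\Q^2$ \emph{major} if
\[
\delta(\zeta)\geq C_0^{-1}L^{-3}\qquad\text{and}\qquad\abs{\zeta-\xi_0}_0\leq C_0\eta L^3\delta(\zeta).
\]
This notion does not depend on $\ell$. If the fixed point of a non-degenerate return is not major, then
\begin{equation}\label{eq:minor}
s(g)\,\delta(\zeta)<L.
\end{equation}

\begin{lemma}\label{lm:major}
There is at most one major point.
\end{lemma}
\begin{proof}
Suppose that $\zeta\neq\zeta'$ are major, with $\delta(\zeta)\geq\delta(\zeta')$. Then \eqref{eq:sep} and \eqref{eq:delta} give
\[
\eta L^3\gg\sqrt{\delta(\zeta')/\delta(\zeta)}\gg L^{-3/2}.
\]
This contradicts \eqref{eq:param} for large $m$.
\end{proof}

\begin{lemma}\label{lm:minor}
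The number of non-degenerate returns whose fixed point is not major is $O(m^\epsilon v_0^{1/2}\ell L)$.
\end{lemma}
\begin{proof}
By \eqref{eq:delta} we can split the returns into $O(\log^2m)$ classes, on each of which $s(g)\asymp R$ and $\delta(\zeta)\asymp\delta$. Here $R\ll\ell$, and $R\delta\ll L$ by \eqref{eq:minor}. Let $K$ be the number of fixed points occurring in one class. By Lemma~\ref{lm:onepoint} it suffices to prove $KR\delta\ll L$.

These points lie within $O(\eta\ell/R)$ of $\xi_0$. Their denominators are $O(q_0)$, where $q_0=\min(R,\delta^{-2/3})$. If they are collinear, then \eqref{eq:sep} gives $K\ll1+\eta\ell/(R\delta)$. Thus
\[
KR\delta\ll L+\eta\ell\ll L.
\]

Otherwise the integer vectors $(q,\mathbf a)$ span $\R^3$. They lie in a cylinder
\[
\abs q\ll q_0,\qquad\abs{\mathbf a-q\xi_0}_0\ll q_0\eta\ell/R,
\]
which also contains the origin. A convex body whose lattice points do not lie in a plane contains $O(\text{volume})$ of them. Hence $K\ll q_0^3\eta^2\ell^2R^{-2}$. Since $q_0^3\leq R^{3/2}\delta^{-1}$, we obtain from \eqref{eq:param} that
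\[
KR\delta\ll\eta^2\ell^2R^{1/2}\ll\eta^2L^{10}\leq L.\qedhere
\]
\end{proof}

Let $\zeta^*$ be the major point if there is one, and put $\zeta^*=0$ otherwise. By \eqref{eq:delta} its denominator satisfies $q^*\ll L^2$.

\begin{prop}\label{pr:geom}
If $\ell\leq16L^4$ and $(\ell,2mq^*)=1$, then $\SP{t_\ell P}{P}\ll m^\epsilon v_0L\,\ell^{-1/2}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lm:kernel}. By Proposition~\ref{pr:stab}, the pairs fixing $\zeta^*$ contribute $O(m^\epsilon v_0\ell L)$ to the double sum, because $\ell^{7/32}\ll L^{7/8}$. Among the other pairs, those which are not returns contribute $O(1)$. Each remaining return contributes $O(1)$, and there are $O(m^\epsilon v_0\ell L)$ of them by Lemmas~\ref{lm:degen}, \ref{lm:major} and~\ref{lm:minor}.
\end{proof}

\section{Proof of the main theorems}\label{sec:end}

\subsection{Constructing the amplifier}

Proposition~\ref{pr:geom} gives a saving only when $\ell$ exceeds $L^2$. We therefore modify the usual amplifier on primes and their squares, so that all its terms have size $L^2$. Write $t_\ell\phi=\lambda^*(\ell)\phi$.

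\begin{lemma}\label{lm:amp}
There is a set $\mathcal A$ of $\gg L/\log L$ pairwise coprime integers with the following properties. Each $\ell\in\mathcal A$ is a product of two primes, not necessarily distinct, which lie in $[L,2L]$ and do not divide $2mq^*$. Moreover $\abs{\lambda^*(\ell)}\geq1/4$.
\end{lemma}
\begin{proof}
There are $\gg L/\log L$ such primes. If $\abs{\lambda^*(p)}\leq1/2$, then $\abs{\lambda^*(p^2)}\geq3/4$ by \eqref{eq:hecke}, and we include $p^2$. We group the other primes into disjoint pairs, omitting at most one prime, and include the product of each pair.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:bulk}]
Let $A=\sum_{\ell\in\mathcal A}\operatorname{sgn}(\lambda^*(\ell))\,t_\ell$. Lemma~\ref{lm:repr}, self-adjointness and Cauchy--Schwarz give
\[
(\sharp\mathcal A)^2\,[\phi](\tau_0,\xi_0)^2\ll m\abs{\SP{\phi}{AP}}^2\leq m\sum_{\ell,\ell'\in\mathcal A}\abs{\SP{t_\ell t_{\ell'}P}{P}}.
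\]
If $\ell\neq\ell'$, then $t_\ell t_{\ell'}=t_{\ell\ell'}$ with $L^4\leq\ell\ell'\leq16L^4$. By Proposition~\ref{pr:geom} such a term is $O(m^\epsilon v_0/L)$.

By \eqref{eq:hecke}, $t_\ell^2$ is a combination of the operators $t_{d^2}$, $d\mid\ell$, with bounded coefficients. Here $d=1$ or $d\geq L$. So \eqref{eq:Pnorm} and Proposition~\ref{pr:geom} show that each diagonal term is $O(m^\epsilon v_0)$. Altogether
\[
[\phi](\tau_0,\xi_0)^2\ll m^{1+2\epsilon}v_0L^{-1}=m^{\frac89+3\epsilon}v_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Proposition~\ref{pr:fourier} gives $\Vert\phi\Vert_\infty\ll\M(\phi)+m^{5/8+O(\epsilon)}$. In \eqref{eq:M} we need only consider $D<m$. The conductor of $f\otimes\chi_{-D}$ divides $mD^2$. Hence Lemma~\ref{lm:coeff} and the convexity bound give
\[
\abs{\rho(D,r)}^2D^{-3/2}\ll m^\epsilon D^{-1/2}(mD^2)^{1/4}=m^{\frac14+\epsilon}.
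\]
Thus $\M(\phi)\ll m^{5/8+\epsilon}$. Under the Lindel\"of hypothesis the same argument gives $\M(\phi)\ll m^{1/2+\epsilon}$, and we use \eqref{eq:f_good} in place of \eqref{eq:f_triv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Let $\tau\in\mathcal F$. For $v\leq m^{2/27}$ we use Theorem~\ref{th:bulk}. For $m^{2/27}<v\leq m^{1/2+\epsilon}$ we use \eqref{eq:f_good}. Both give $[\phi]\ll m^{13/27+O(\epsilon)}$. For larger $v$ we have $[\phi]\leq\M(\phi)+O(1)$. Together with \eqref{eq:lower}, and after renaming $\epsilon$, this shows
\[
\M(\phi)\leq\Vert\phi\Vert_\infty\leq\M(\phi)+O\big(m^{\frac{13}{27}+\epsilon}\big).
\]
The $D$ divisible by $m$ contribute $O(m^{1/4})$ to \eqref{eq:M}. By \eqref{eq:rec} and \eqref{eq:three_halves}, the supremum over the other $D$ is attained in $\mathcal D_m$. Inserting \eqref{eq:GKZ} gives the stated main term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
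Part (i) follows from Theorem~\ref{th:asymp} and $L(1,\sym^2f)=m^{o(1)}$. For (ii) we insert the bound $L(\frac12,f\otimes\chi_{-D})\ll(mD^2)^{1/4-\delta'}$, with some $\delta'>0$, of Michel and Venkatesh \cite{MV10}.

For (iii) we use the first moment over the newforms of weight $2k-2$ and prime level $m$, due to Duke \cite{Du95} in weight two and Akbary \cite{Ak99} in higher weight. It gives
\[
\sum_f\frac{L(\frac12,f\otimes\chi_{-4})}{L(1,\sym^2f)}\gg m.
\]
There are $O(m)$ terms, so one of them is $\gg1$. If $m\equiv1\pmod4$, then $4\in\mathcal D_m$, and twisting by $\chi_{-4}$ reverses the root number. This $f$ therefore has root number $-1$ and is the lift of a Jacobi newform. Now apply Theorem~\ref{th:asymp}.
\end{proof}

\appendix

\section{Fourier coefficients in arbitrary index}\label{app}

We prove Lemma~\ref{lm:coeff}. Only an upper bound is needed, so the ramified local integrals do not have to be evaluated.

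Let $S$ consist of $\infty$ and the primes dividing $2m$. Factors $O(1)^{\sharp S}$ are $O(m^\epsilon)$. Let $\psi_0$ be the standard character of $\Q\backslash\A$. For a genuine cusp form $h$ on $\widetilde{SL}_2(\A)$ and $\delta\in\Q^\times$, let $W_h^\delta$ be its Whittaker function with respect to $\psi_0(\delta\,\cdot)$. Put
\[
I_\delta(h)=\int_{\Q_S^\times}\abs{W_h^\delta\big(\mathrm{diag}(t,t^{-1})\big)}^2\frac{dt}{\abs t}.
\]

Let $\pi=\pi_f\otimes\chi_{-m}$, where $\pi_f$ is the representation generated by $f$. Let $V$ be the sum of the genuine cuspidal representations whose Waldspurger lift with respect to $\psi_0$ is $\pi$. By Waldspurger's theory, recalled in \cite[Section~3]{BM07}, there are at most $2^{\sharp S}$ of them, and each occurs once.

\begin{lemma}\label{lm:BM}
Let $h\in V$ be spherical outside $S$. Let $\delta=n\Delta^2$, where $n>0$ is square-free and $\Delta$ is an $S$-unit. Let $n_1$ be the part of $n$ prime to $2m$. Then
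\[
I_\delta(h)\ll m^\epsilon n_1^{-1}L(\tfrac12,\pi\otimes\chi_\delta)\Vert h\Vert^2.
\]
\end{lemma}
\begin{proof}
The substitution $t\mapsto\Delta t$ reduces us to $\delta=n$. At the cost of a factor $2^{\sharp S}$ we may assume that $h$ lies in one irreducible summand $\tilde\pi$. We may also assume that $\tilde\pi$ has a non-zero $n$th Whittaker functional.

We recall the result of Baruch and Mao \cite[Sections~2 and~4]{BM07}. They equip each $\tilde\pi_\nu$, $\nu\in S$, with an invariant Hermitian form which is a sum of non-negative forms indexed by the square classes of $\Q_\nu^\times$. The summand of the trivial class is
\[
\frac{\abs2_\nu}{2}\int_{\Q_\nu^\times}\abs{\mathcal L_\nu\big(\tilde\pi_\nu(\mathrm{diag}(t,t^{-1}))h_\nu\big)}^2\frac{dt}{\abs t_\nu},
\]
where $\mathcal L_\nu$ is the local Whittaker functional. For pure tensors which are spherical outside $S$, they prove
\[
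\frac{\abs{W_h^n(1)}^2}{\Vert h\Vert^2}=\abs{d_\pi(S,\psi_0)}^2\,L^S(\tfrac12,\pi\otimes\chi_n)\prod_{\nu\in S}\frac{\abs{\mathcal L_\nu(h_\nu)}^2}{\abs n_\nu\Vert h_\nu\Vert^2}.
\]
Here $\abs{d_\pi(S,\psi_0)}^2$ is the ratio of the Kirillov form over $\Q_S^\times$ to the Petersson form on $\pi$. By the Rankin--Selberg method it equals $L^S(1,\sym^2f)^{-1}$ up to a factor $O(1)^{\sharp S}$. So it is $O(m^\epsilon)$ by \cite{HL94}.

We have $\prod_{\nu\in S}\abs n_\nu=n_1$. Discarding the non-trivial square classes gives the asserted inequality. The discarded terms are tensor products of non-negative Hermitian forms, so the inequality holds for all $h$ and not only for pure tensors. Restoring the Euler factors in $S$ costs $O(1)^{\sharp S}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:coeff}]
By \eqref{eq:rec} we may assume that the part $D_1$ of $D$ prime to $2m$ is square-free. Consider the theta components
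\[
h_r(\tau)=\sum_{D'}c(D',r)\,e(D'\tau/4m),\qquad r\bmod2m.
\]
They form a cusp form of weight $k-\frac12$ for the dual of the Weil representation on $\C[\Z/2m\Z]$. Their ad\`elic lifts $H_r$ are spherical outside $S$ and lie in $V$; see \cite[Chapter~7]{BS98}. Unary theta series do not occur, because $f$ is cuspidal. By \cite[Theorem~5.3]{EZ85} we have $\sum_r\Vert H_r\Vert^2\asymp m^{1/2}$.

Take $\delta=D/4m$, so that $n_1=D_1$ and $\pi\otimes\chi_\delta=\pi_f\otimes\chi_{-D}$. Restrict the integral $\sum_rI_\delta(H_r)$ to $t\in\R_{>0}\times\prod_{p\mid2m}\Z_p^\times$. The Weil representation is unitary, so the integrand does not depend on the finite part of $t$. With $v=t_\infty^2$ we find
\[
\sum_rI_\delta(H_r)\gg m^{-\epsilon}\sum_r\abs{c(D,r)}^2\int_0^\infty v^{k-\frac12}e^{-\pi Dv/m}\frac{dv}{v}\asymp\frac{m^{1/2-\epsilon}}{D}\sum_r\abs{\rho(D,r)}^2.
\]
By Lemma~\ref{lm:BM} the left side is $O\big(m^{1/2+\epsilon}D_1^{-1}L(\frac12,f\otimes\chi_{-D})\big)$. Since $D/D_1=(D,(2m)^\infty)$, the lemma follows.
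\end{proof}

\end{document}
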